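\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{warning}[thm]{Warning}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\free}{\mathrm{free}}
\DeclareMathOperator{\RatCurves}{RatCurves^n}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[When is the space of minimal rational curves irreducible?]{When
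  is the space of minimal rational curves through a point
  irreducible?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $X$ be a uniruled complex projective manifold of dimension $n$.
  Many applications of minimal rational curves depend on the question:
  ``Do the curves through a general point form an irreducible
  family?'' The known numerical criteria require this family to have
  dimension $p\geq (n-1)/2$. They rely on the injectivity of the
  tangent map, which fails in general.

  We prove that for a proper irreducible family on a manifold of
  Picard number one, the answer is affirmative as soon as $3(p+1)>n$.
  The varieties of reductions of the four Severi varieties show that
  this bound is sharp, and we show that neither of the other
  hypotheses can be dropped. On an arbitrary manifold, we prove that
  distinct components of the variety of minimal rational tangents have
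  a join of the expected dimension. This gives the criterion $p\geq
  (n-1)/2$ with no further assumption.
\end{abstract}


\maketitle
\tableofcontents

\section{Introduction}

Much of the geometry of a Fano manifold is encoded in the minimal
rational curves that pass through one general point; \cite{Hwa01} is a
survey. Many of the arguments that extract this information work only
if those curves form an irreducible family.

Throughout, $X$ is a complex projective manifold of dimension $n$. We
call an irreducible component $H\subset\RatCurves(X)$ \emph{minimal}
if its curves dominate $X$ and the subfamily
$$
H_x:=\{\ell\in H \,|\, x\in\ell\}
$$
is proper for general $x\in X$. Then $H_x$ has pure dimension
$p=-K_X\cdot\ell-2$. Taking tangent directions defines a finite
morphism $\tau_x$ from the normalization of $H_x$ to the space
$\P(T_xX)$ of lines in $T_xX$, see \cite[Thm.~3.4]{Keb02}. Its image
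$\mathcal C_x$ is the \emph{variety of minimal rational tangents}.
Hwang \cite[chap.~5]{Hwa01} and Kebekus--Kov\'acs
\cite[sect.~5.1]{KK04} raised the problem of irreducibility. It has
two parts.

\begin{question}\label{q:local}
  If $p$ is not too small, is $H_x$ irreducible for general $x$?
\end{question}

\begin{question}\label{q:global}
  If $p$ is not too small, is $H$ the only minimal component of its
  dimension?
\end{question}

The numerical answers known to us come from B\'ezout's theorem. If
$\tau_x$ is injective, then distinct components of $\mathcal C_x$ are
disjoint, which is impossible for $2p\geq n-1$. This applies to lines
in a projective embedding. Kebekus and Kov\'acs proved that it also
applies to proper families without cuspidal curves
\cite[Thm.~5.1]{KK04}. Hwang and Mok then showed that $\tau_x$ is
always birational onto its image \cite{HM04a}. However, $\mathcal C_x$
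can be singular and $\tau_x$ need not be injective \cite{CD15, HK15}.
Even for lines, B\'ezout's theorem says nothing when $2p<n-1$.

Our main result gives the sharp linear threshold in
Question~\ref{q:local} for proper families on manifolds of Picard
number one. It makes no assumption on the singularities of the curves.

\begin{thm}\label{thm:main}
  Assume that $X$ has Picard number one. Let $H$ be a minimal
  component that is proper, and let $x\in X$ be a general point. If
  $$
  3(p+1)>n,
  $$
  then $H_x$ is irreducible. If $3(p+1)=n$ and $H_x$ is reducible,
  then $\mathcal C_x$ is a union of linear subspaces.
\end{thm}

\begin{rem}
  The component $H$ is proper if its curves have degree one with
  respect to an ample line bundle. More generally, it is proper if
  their anticanonical degree is less than twice the pseudoindex of
  $X$.
\end{rem}

\begin{rem}
  The bound is sharp. Iliev and Manivel \cite{IM05} attached to the
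  four Severi varieties Fano manifolds of Picard number one and
  dimensions $3$, $6$, $12$ and $24$. On these, $3(p+1)=n$ and $H_x$
  has three components. In Section~\ref{sec:examples} we show that the
  assumptions on the Picard number and on properness are both needed.
  We also give examples of Picard number one where $H_x$ is reducible
  and $p$ is arbitrarily large.
\end{rem}

Theorem~\ref{thm:main} follows from a description of the way in which
irreducibility can fail, valid for all values of $p$.

\begin{thm}\label{thm:structure}
  Assume that $X$ has Picard number one. Let $H$ be a minimal
  component that is proper, let $x\in X$ be a general point, and
  assume that $H_x$ is reducible. Then for each irreducible component
  $A$ of $H_x$, there exist a Fano manifold $F$ of Picard number one,
  an unramified morphism $F\to X$ with trivial normal bundle, and a
  point $y\in F$ over $x$, such that all curves of $A$ lift to curves
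  in $F$ through $y$, and
  $$
  p+1\ \leq\ \dim F\ \leq\ n-2(p+1).
  $$
  If $\dim F=p+1$, then $F\simeq\P^{p+1}$.
\end{thm}

For arbitrary manifolds and arbitrary minimal components, we prove a
different statement. Recall that two disjoint subvarieties of a
projective space have a join of the expected dimension. This
consequence of injectivity survives when injectivity is lost.

\begin{thm}\label{thm:join}
  Let $H$ and $H'$ be minimal components of $X$, possibly equal, with
  invariants $p$ and $p'$. Let $x\in X$ be a general point, and let
  $A\subset H_x$ and $A'\subset H'_x$ be distinct irreducible
  components. Then the join of the corresponding subvarieties of
  $\P(T_xX)$ has dimension $p+p'+1$.

  In particular, if $p+p'\geq n-1$, then $H=H'$ and $H_x$ is
  irreducible.
\end{thm}

This removes from \cite[Thm.~5.1]{KK04} both the properness assumption
and the assumption on cusps. For arbitrary manifolds it answers
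Questions~\ref{q:local} and \ref{q:global} in a sharp range, as
products of two projective spaces show. Combining the theorems, we
find that $H_x$ is irreducible for \emph{every} minimal component of a
Fano manifold of Picard number one and pseudoindex greater than
$n/3+1$. The nonlinearity conjecture of \cite{HM04a} follows in that
range, see Section~\ref{sec:pseudoindex}. We do not know whether
Question~\ref{q:global} has a positive answer in the range of
Theorem~\ref{thm:main}.

The proofs study the finite cover of $X$ whose points are the
components of the families $H_x$. For Theorem~\ref{thm:structure}, we
use the Hodge index theorem to move the unramified sheets of this
cover across ruled surfaces. For Theorem~\ref{thm:join}, we show that
the smoothing of a pair of curves lifts to the cover.

Several ingredients have a history. Ruled surfaces glued along a
section are the basic tool of \cite{KK04}. The behavior of minimal
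curves under finite covers was studied by Hwang and Mok, and our
Lemma~\ref{lem:generate} is a form of \cite[Lem.~4.2]{HM01}. When
$\mathcal C_x$ is a union of linear spaces, the manifolds $F$ are the
projective spaces found in \cite{Ara06} and \cite{Hwa07}. Smoothings
of pairs of minimal curves through two fixed points are used in the
characterization of quadrics, see \cite{DH17}.

\section{Ruled surfaces and finite covers}\label{sec:ruled}

This section contains the facts about surfaces on which the proofs
rest. We fix an ample line bundle $L$ on $X$.

\subsection{Sections of ruled surfaces}

A \emph{ruled surface over $X$} is a $\P^1$-bundle $S\to T$ over a
smooth connected projective curve, together with a morphism $g:S\to X$
that is not constant on the fibers. For a curve $C\subset S$, we write
$\deg C:=g^*L\cdot C$.

\begin{lem}\label{lem:sections}
  Let $\sigma$ and $\sigma'$ be sections of a ruled surface over $X$,
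  and let $\ell$ be a fiber. Set $c:=(\deg\sigma-\deg\sigma')/\deg\ell$.
  Then
  $$
  \sigma\equiv\sigma'+c\ell
  \qquad\text{and}\qquad
  \sigma^2-\sigma\cdot\sigma' = \sigma\cdot\sigma'-(\sigma')^2 = c.
  $$
  If $\sigma\neq\sigma'$ and $g$ contracts both sections, then $g(S)$
  is a curve.
\end{lem}

\begin{proof}
  The difference $\sigma-\sigma'$ is numerically a multiple of $\ell$.
  Intersecting it with $g^*L$, $\sigma$ and $\sigma'$ gives the
  formulas. In the last situation $c=0$, so
  $\sigma^2=\sigma\cdot\sigma'\geq0$. If $g(S)$ were a surface, the
  Hodge index theorem would give $\sigma^2<0$.
\end{proof}

\subsection{Purity of the ramification locus}\label{sec:purity}

For the rest of this section, $\phi:Y\to X$ is a finite surjective
morphism from a normal variety. Let $R\subset Y$ be the closed set
where $\phi$ is not \'etale, and set $D:=\phi(R)$.

\begin{prop}\label{prop:purity}
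  Let $h:V\to Y$ be a morphism from a variety with $h(V)\not\subset
  R$. Then $h^{-1}(R)$ is empty or has pure codimension one in $V$.
\end{prop}

\begin{proof}
  For a morphism of finite type from a normal scheme to an excellent
  regular scheme over a field, the inclusion of the \'etale locus is
  an affine morphism \cite[Tag~0ECD]{Stacks}. So $Y\setminus R\to Y$
  is affine, and so is its base change $V\setminus h^{-1}(R)\to V$.
  The complement of a dense open set whose inclusion is affine has
  pure codimension one \cite[21.12.7]{EGA}.
\end{proof}

\begin{warning}
  The classical purity theorem says only that $R$ is a Weil divisor.
  That would not suffice for our purposes, because $R$ need not
  support a Cartier divisor.
\end{warning}

\subsection{Clean sheets}

\begin{defn}
  Let $g:Z\to X$ be a morphism from a smooth projective variety with
  $g(Z)\not\subset D$. A \emph{sheet} over $Z$ is the normalization of
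  an irreducible component of $Z\times_XY$ that dominates $Z$. A sheet
  is \emph{clean} if its image in $Y$ is disjoint from $R$.
\end{defn}

The sheets correspond to the connected components of the \'etale cover
that $\phi$ induces on $Z\setminus g^{-1}(D)$. In particular, a point
$(z,y)\in Z\times_XY$ with $g(z)\notin D$ lies on exactly one sheet. A
clean sheet is \'etale over $Z$.

Let $C\subset Z$ be a smooth irreducible curve with $g(C)\not\subset
D$. Then each sheet over $C$ lies in exactly one sheet $Z'$ over $Z$.
Up to normalization, the sheets over $C$ that lie in $Z'$ are the
irreducible components of the preimage of $C$ in $Z'$.

\begin{lem}\label{lem:hodge}
  Let $g:S\to X$ be a ruled surface, and let $C\subset S$ be a smooth
  irreducible curve with $g(C)\not\subset D$. Let $S'$ be a sheet over
  $S$ that contains a clean sheet $C'$ over $C$.
  \begin{enumerate}
  \item If $C^2>0$, then $C'$ is the only sheet over $C$ in $S'$.
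  \item If $C^2\geq0$, then all sheets over $C$ in $S'$ are clean.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $\nu:S'\to S$ and $h:S'\to Y$ be the projections. Since $\nu$ is
  \'etale along $C'$, we can write $\nu^*C=C'+C''$, where $C'$ and
  $C''$ are disjoint effective Cartier divisors. There is nothing to
  prove if $C''=0$, so assume that $C''\neq0$. By the projection
  formula, $(C')^2$ and $(C'')^2$ are positive multiples of $C^2$. The
  Hodge index theorem, applied on a resolution of $S'$, excludes
  $C^2>0$. This proves (1).

  If $C^2=0$, the same theorem shows that $C''$ is numerically
  proportional to $C'$. By Proposition~\ref{prop:purity}, the set
  $E:=h^{-1}(R)$ is empty or of pure dimension one. It is disjoint
  from $C'$, and hence $C''\cdot E=0$. It has no component in common
  with $C''$, because $g(C)\not\subset D$. Thus $E$ is disjoint from
  $C''$, which proves (2).
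\end{proof}

On a cone whose vertex is not a branch point, cleanness can be tested
on a single curve.

\begin{lem}\label{lem:cone}
  Let $g:S\to X$ be a ruled surface with a section $\sigma'$ that is
  contracted to a point of $X\setminus D$. Let $\ell$ be a fiber, and
  let $\sigma$ be a section with $\deg\sigma>0$ and
  $g(\sigma)\not\subset D$. For a sheet $S'$ over $S$, the following
  are equivalent.
  \begin{enumerate}
  \item The sheet $S'$ is clean.
  \item It contains a clean sheet over $\ell$.
  \item It contains a clean sheet over $\sigma$.
  \end{enumerate}
\end{lem}

\begin{proof}
  It is clear that (1) implies (2) and (3). For the converses, let
  $\Gamma\subset S$ be the image of the set of points of $S'$ that map
  to $R$. By Proposition~\ref{prop:purity}, $\Gamma$ is a possibly
  empty curve. It is disjoint from $\sigma'$.

  We have $\ell^2=0$. By Lemma~\ref{lem:sections},
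  $\sigma\equiv\sigma'+c\ell$ with $c>0$, and $\sigma^2>0$. So
  Lemma~\ref{lem:hodge}(2) shows that $\Gamma$ is disjoint from $\ell$
  in case (2), and from $\sigma$ in case (3). In either case $\Gamma$
  has intersection number zero with a basis of $N^1(S)$. It is
  therefore empty.
\end{proof}

\section{Minimal rational curves and their chains}

\subsection{The space of rational curves}\label{sec:review}

We recall some standard facts from \cite[II.2, II.3, IV.2]{Kol96} and
\cite[chap.~1]{Hwa01}. Let $H$ be a finite union of minimal
components. The universal family is a $\P^1$-bundle $\pi:U\to H$ with
an evaluation morphism $\iota:U\to X$. Both $H$ and $U$ are normal.
Each fiber of $\pi$ is mapped birationally onto its image, and only
finitely many fibers have a given image.

The union $U^\free\subset U$ of the free curves is open, and $\iota$
is smooth on it. There is a dense open set $X^\circ\subset X$ such
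that $\iota^{-1}(X^\circ)$ is contained in $U^\free$ and is proper
over $X^\circ$. For general $x$, the projective manifold
$U_x:=\iota^{-1}(x)$ is the normalization of $H_x$.

A general member $f:\P^1\to X$ of a minimal component satisfies
$$
f^*T_X\simeq\O(2)\oplus\O(1)^{\oplus p}\oplus\O^{\oplus n-p-1}.
$$
For a point $u$ of such a curve, let $P_u\subset T_{\iota(u)}X$ be the
fiber at $u$ of the ample part of $f^*T_X$. If $u'\neq u$ is another
point of the curve, then $P_u$ consists of the values at $u$ of the
sections of $f^*T_X$ that vanish at $u'$. For general $x$ and general
$u\in U_x$, the linear space $\P(P_u)$ is the embedded tangent space
at $\tau_x(u)$ to the image of the component of $U_x$ through $u$
\cite[Prop.~1.4]{Hwa01}.

\subsection{The cover by components}

Let $Y$ be the normalization of $X$ in $U$. Then $\iota$ factors as
$$
U\xrightarrow{\ \jmath\ }Y\xrightarrow{\ \phi\ }X,
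$$
where $\phi$ is finite, and $Y$ is a disjoint union of normal
varieties, one for each component of $H$. Over $X^\circ$ this is the
Stein factorization of a smooth proper morphism. There, $\phi$ is
\'etale and $\jmath$ is smooth with irreducible fibers. For general
$x$, the points of $\phi^{-1}(x)$ are thus the irreducible components
of $H_x$.

\subsubsection{Monodromy along the curves}\label{sec:monodromy}

Assume that $H$ is irreducible, so that Section~\ref{sec:ruled}
applies to $\phi$. Since $\iota$ is smooth along free curves, there is
a dense open set $H^*\subset H$ of free curves $f:\P^1\to X$ for which
$f^*D$ is a reduced divisor. Such a curve meets $D$ transversally, and
only in smooth points of $D$.

\begin{lem}\label{lem:degreeone}
  A sheet over a curve of $H^*$ is clean if and only if it has degree
  one.
\end{lem}

\begin{proof}
  A clean sheet is \'etale over $\P^1$, so it has degree one. For the
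  converse, consider a point of $Y$ over a smooth point of $D$. In
  suitable analytic coordinates, $\phi$ is given there by
  $(z_1,\dots,z_n)\mapsto(z_1^e,z_2,\dots,z_n)$, and $D$ is the first
  coordinate hyperplane. An arc transversal to $D$ lifts through this
  point only if $e=1$.
\end{proof}

Shrink $X^\circ$ so that every fiber of $\jmath$ over
$\phi^{-1}(X^\circ)$ meets $\pi^{-1}(H^*)$. Fix $x\in X^\circ$ and set
$\Omega:=\phi^{-1}(x)$. Let $G$ be the image of $\pi_1(X\setminus
D,x)$ in the symmetric group of $\Omega$. It acts transitively.

Let $u\in U_x$ be a point of a curve $\ell$ from $H^*$. Write
$G(u)\subset G$ for the image of $\pi_1(\ell\setminus\iota^{-1}(D),u)$.
The orbits of $G(u)$ correspond to the sheets over $\ell$. The
punctured curves $\ell\setminus\iota^{-1}(D)$ form a topological fiber
bundle over $H^*$, so $G(u)$ varies with $u$ by parallel transport.
The fibers of $\jmath$ are irreducible, and hence $G(u)$ depends only
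on $y=\jmath(u)$. We denote this group by $G_y$. Since $\jmath$ is
smooth over $\phi^{-1}(X^\circ)$, the assignment $y\mapsto G_y$ is
compatible with transport along paths in $X^\circ$. As
$\pi_1(X^\circ)$ surjects onto $G$, we obtain
\begin{equation}\label{eq:conj}
  gG_yg^{-1}=G_{gy}\qquad\text{for all } g\in G \text{ and } y\in\Omega .
\end{equation}
The group $G_y$ fixes $y$, because $\jmath$ lifts the curve $\ell$ to
$Y$.

\begin{lem}\label{lem:generate}
  If $X$ has Picard number one, then the subgroups $G_y$, for
  $y\in\Omega$, generate $G$.
\end{lem}

\begin{proof}
  A uniruled manifold of Picard number one is Fano, hence simply
  connected. So $\pi_1(X\setminus D)$ is normally generated by small
  loops around the components of $D$. Each of these components is
  ample, and therefore meets every curve of $H^*$, transversally. Thus
  $G_y$ contains a conjugate of the image of each small loop. By
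  \eqref{eq:conj}, the subgroup generated by all $G_y$ is normal.
\end{proof}

\subsubsection{The leaves of the cover}

When $H$ is proper, chains of lifted curves cannot reach the
ramification locus.

\begin{prop}\label{prop:leaves}
  Assume that $H$ is irreducible and proper. Then there exist a dense
  open set $Y^*\subset Y\setminus R$ and a smooth proper morphism
  $q:Y^*\to B$ with connected fibers such that the following hold.
  \begin{enumerate}
  \item Every curve $\jmath(\ell)$ that meets $Y^*$, where $\ell$ is a
    fiber of $\pi$, lies in a fiber of $q$.
  \item A general fiber $F$ of $q$ is a Fano manifold of Picard number
    one. The morphism $\phi|_F$ is unramified and has trivial normal
    bundle.
  \item We have $\dim F\geq p+1$. If equality holds, then
    $F\simeq\P^{p+1}$.
  \end{enumerate}
\end{prop}

\begin{proof}
  By Proposition~\ref{prop:purity}, the set $\jmath^{-1}(R)$ is empty
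  or has pure codimension one in $U$. By Lemma~\ref{lem:degreeone}, it
  does not dominate $H$. It is therefore a union of fibers of $\pi$.
  In other words, a curve $\jmath(\ell)$ that meets $R$ is contained
  in $R$.

  Call two points of $Y$ equivalent if they are joined by a chain of
  curves $\jmath(\ell)$. We have just seen that $R$ is a union of
  equivalence classes. The variety $Y$ is normal and projective, and
  the family is proper. By \cite[Thm.~IV.4.16]{Kol96}, there are a
  dense open set $Y^*\subset Y$ and a proper morphism $q:Y^*\to B$
  whose fibers are equivalence classes. After shrinking $B$, the set
  $Y^*$ is disjoint from $R$ and $q$ is smooth. This gives (1). Since
  $\phi$ is \'etale along $F$, the normal bundle of $\phi|_F$ is the
  trivial bundle $N_{F|Y}$.

  For general $F$, the preimage $\jmath^{-1}(F)$ is normal and
  connected, hence irreducible. So the curves $\jmath(\ell)\subset F$
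  form an irreducible proper family whose chains connect $F$. By
  \cite[IV.3.13.3]{Kol96}, $F$ has Picard number one. Being uniruled,
  it is Fano. This proves (2).

  Let $y\in F$ be general and $x=\phi(y)$. The finite morphism
  $\tau_x$ maps the $p$-dimensional variety $\jmath^{-1}(y)$ into
  $\P(d\phi(T_yF))$, so $\dim F\geq p+1$. In case of equality, the
  curves in $F$ form a minimal component of $F$ whose tangents at $y$
  fill $\P(T_yF)$. Then $F\simeq\P^{p+1}$ by the theorem of Cho,
  Miyaoka and Shepherd-Barron \cite{CMSB02}, in the form stated in
  \cite[Prop.~10]{HM04a}.
\end{proof}

\subsection{The space of chains of length two}\label{sec:chains}

Let $H$ again be any finite union of minimal components. We denote by
$\Mbar_{0,2}(X)$ the coarse moduli space of two-pointed stable maps of
genus zero, and by $\ev:\Mbar_{0,2}(X)\to X\times X$ its evaluation
morphism. We refer to \cite{FP97} for these spaces. The part of
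$\Mbar_{0,2}(X)$ with a given curve class is projective. If all
components of a stable map are free or contracted, then the map is
unobstructed. The moduli space is normal at such a point, and it is
smooth there if the map has no automorphisms.

The product $U^\free\times_HU^\free$ is an open subset of
$\Mbar_{0,2}(X)$. When the two points coincide, the corresponding
stable map has a contracted component that carries both markings. Let
$$
\Lambda\subset (U^\free\times_HU^\free)\times(U^\free\times_HU^\free)
$$
be the set of quadruples $(u_1',u_1,u_2,u_2')$ such that
$\iota(u_1)=\iota(u_2)$, and such that $x_1:=\iota(u_1')$ and
$x_2:=\iota(u_2')$ are distinct points of $X^\circ$. We call
$z:=\iota(u_1)$ the \emph{node} of the chain, and write $d_1$, $d_2$
for the $L$-degrees of its two curves. Gluing $u_1$ to $u_2$ defines a
morphism $\Lambda\to\Mbar_{0,2}(X)$. Let $V\subset X^\circ\times
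X^\circ$ be the complement of the diagonal.

\begin{lem}\label{lem:boundary}
  The space $\Lambda$ is smooth, and it is proper over $V$. Gluing
  identifies it with a closed divisor in $\ev^{-1}(V)$ that lies in
  the smooth locus. If $T\subset\Lambda$ is a complete irreducible
  curve in a fiber of $\ev$, then
  \begin{equation}\label{eq:normal}
    \Lambda\cdot T=\Bigl(\frac1{d_1}+\frac1{d_2}\Bigr)\,z^*L\cdot T .
  \end{equation}
  This number is positive if $T$ contains a chain whose node differs
  from $x_1$ and $x_2$.
\end{lem}

\begin{proof}
  The space $\Lambda$ is smooth because $\iota$ is smooth on
  $U^\free$. It is proper over $V$ because $\iota$ is proper over
  $X^\circ$ and all curves that meet $X^\circ$ are free.

  Since $x_1\neq x_2$, a glued map has at most one contracted
  component. It has no automorphisms, and exactly one of its nodes
  separates the two markings. Cutting at this node recovers the point
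  of $\Lambda$, so gluing is injective. The glued map is unobstructed.
  Near it, $\Mbar_{0,2}(X)$ is smooth, and $\Lambda$ is the smooth
  divisor where the separating node persists. The normal bundle of
  this divisor is the tensor product of the tangent lines to the two
  branches at that node.

  Over the normalization of $T$ we obtain two ruled surfaces $S_1$ and
  $S_2$. On $S_i$, the points $u_i$ and $u_i'$ define sections
  $\sigma_i$ and $\sigma_i'$, and $\sigma_i'$ is contracted to $x_i$.
  The tangent line to the $i$-th branch has degree
  $\sigma_i^2-\sigma_i\cdot\sigma_i'$; the second term accounts for
  the contracted component that appears when the two points collide.
  By Lemma~\ref{lem:sections}, this degree is $(z^*L\cdot T)/d_i$,
  which proves \eqref{eq:normal}.

  Suppose that $z$ is constant on $T$ and differs from $x_1$ and
  $x_2$. By Lemma~\ref{lem:sections}, both surfaces $S_i$ map to
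  curves. The two maps $T\to H$ are then constant, and so are the four
  points $u_i$, $u_i'$. This contradicts $\dim T=1$.
\end{proof}

\section{Proofs of the Main Theorems}

\subsection{Proof of Theorem~\ref{thm:structure}}

\subsubsection*{Setup}

We use the morphism $q:Y^*\to B$ of Proposition~\ref{prop:leaves}, and
denote by $m$ the dimension of its fibers. Let $x\in X^\circ$ be
general, so that $\Omega=\phi^{-1}(x)$ is contained in $Y^*$. The
components of $H_x$ correspond to the points $y\in\Omega$, and we take
for $F$ the fiber of $q$ through $y$.

Proposition~\ref{prop:leaves} gives every assertion of the theorem
except for the upper bound on $\dim F$. We therefore assume that
\begin{equation}\label{eq:assume}
  m+2(p+1)>n,
\end{equation}
and we will show that $\Omega$ is a single point. The main step
concerns the sets $\Fix(G_y)\subset\Omega$ of fixed points.

\begin{lem}\label{lem:key}
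  Assume \eqref{eq:assume}. Then for all $y_1,y_2\in\Omega$, the set
  $\Fix(G_{y_1})$ is stable under $G_{y_2}$.
\end{lem}

The theorem follows at once from this. Indeed, by
Lemma~\ref{lem:generate}, each set $\Fix(G_y)$ is then stable under
the transitive group $G$. It contains $y$, so it is all of $\Omega$.
Hence every $G_y$ is trivial. By Lemma~\ref{lem:generate} again, $G$
is trivial, and $\Omega$ is a point.

It remains to prove Lemma~\ref{lem:key}. Let $\omega\in\Fix(G_{y_1})$,
and let $\omega'\neq\omega$ be a point in the $G_{y_2}$-orbit of
$\omega$. We have to show that $\omega'\in\Fix(G_{y_1})$.

\subsubsection*{A complete family of chains}

For $i=1,2$, choose a point $u_i\in\jmath^{-1}(y_i)$ on a curve
$\ell_i$ from $H^*$. Choose a point $u_1'\neq u_1$ of $\ell_1$ such
that $x_0:=\iota(u_1')\notin D$.

Let $\ell_2'$ be the sheet over $\ell_2$ through $(u_2,\omega)$. By
assumption, it also contains $(u_2,\omega')$. Choose a point
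$(u_2',w_0)\in\ell_2'$ with $u_2'\neq u_2$, $w_0\in Y^*$ and
$\phi(w_0)\notin D$. This is possible because $\omega\in Y^*$ and
$x\notin D$. Let $F_0$ be the fiber of $q$ through $w_0$.

Now consider the closed subset
$$
W\subset (U\times_HU)\times(U\times_HU)\times F_0
$$
of tuples $(v_1',v_1,v_2,v_2',w)$ that satisfy
$$
\iota(v_1')=x_0,\qquad \iota(v_1)=\iota(v_2),\qquad
\iota(v_2')=\phi(w).
$$
It contains the point $(u_1',u_1,u_2,u_2',w_0)$. It is projective,
because $H$ is proper. Since $X$ is smooth, each of the three
conditions is locally given by $n$ equations. The variety $U\times_HU$
has dimension $n+p+1$. At each of its points, $W$ therefore has
dimension at least
$$
2(n+p+1)+m-3n=m+2(p+1)-n>0 .
$$
So there exist a smooth connected projective curve $T$, a point
$t_0\in T$, and a non-constant morphism $T\to W$ that sends $t_0$ to
$(u_1',u_1,u_2,u_2',w_0)$.

Pulling back the universal family, we obtain two ruled surfaces
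$g_i:S_i\to X$ with base $T$. The fiber of $S_i$ over $t_0$ is
$\ell_i$. The points $v_i$ and $v_i'$ define sections $\sigma_i$ and
$\sigma_i'$ of $S_i$, which are distinct because they differ over
$t_0$. The three conditions that define $W$ say the following.
\begin{enumerate}
\item The section $\sigma_1'$ is contracted to $x_0\notin D$.
\item The sections $\sigma_1$ and $\sigma_2$ induce the same morphism
  $\gamma:T\to X$. It satisfies $\gamma(t_0)=x\notin D$.
\item The morphism $w:T\to F_0\subset Y\setminus R$ defines a clean
  sheet of degree one over $\sigma_2'$, which passes through
  $(u_2',w_0)$.
\end{enumerate}

\subsubsection*{Intersection numbers on $S_2$}

Let $S_2'$ be the sheet over $S_2$ that contains $\ell_2'$. Its degree
is at least two, since it contains both $(u_2,\omega)$ and
$(u_2,\omega')$. It also contains the clean sheet of degree one from
(3), which thus cannot be the only sheet over $\sigma_2'$ in $S_2'$.
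By Lemma~\ref{lem:hodge}(1),
$$
(\sigma_2')^2\leq0 .
$$
As $\sigma_2\cdot\sigma_2'\geq0$, Lemma~\ref{lem:sections} gives
\begin{equation}\label{eq:positive}
  \deg\sigma_2\geq\deg\sigma_2'
  \qquad\text{and}\qquad
  \sigma_2^2\geq0 .
\end{equation}
We claim further that
\begin{equation}\label{eq:moving}
  \deg\sigma_1=\deg\sigma_2>0 .
\end{equation}
The equality follows from (2). If the common value were zero, then all
four sections would be contracted, by (1) and \eqref{eq:positive}. By
Lemma~\ref{lem:sections}, both surfaces $S_i$ would map to curves. The
two maps $T\to H$ would be constant, and so would the points $v_i$ and
$v_i'$. Since $\phi$ is finite, $w$ would be constant too. This
contradicts the choice of $T$.

\subsubsection*{End of proof}

By (1) and \eqref{eq:moving}, Lemma~\ref{lem:cone} applies to $S_1$
with the fiber $\ell_1$ and the section $\sigma_1$. We use it twice.

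Since $G_{y_1}$ fixes $\omega$, the sheet over $\ell_1$ through
$(u_1,\omega)$ has degree one. It is clean by
Lemma~\ref{lem:degreeone}. By Lemma~\ref{lem:cone}, the sheet over
$S_1$ through $(u_1,\omega)$ is clean. Hence so is the sheet over
$\gamma$ through $(t_0,\omega)$.

Viewed as a sheet over $\sigma_2$, this last sheet lies in $S_2'$. So
does the sheet over $\gamma$ through $(t_0,\omega')$. Since
$\sigma_2^2\geq0$, Lemma~\ref{lem:hodge}(2) shows that the sheet
through $(t_0,\omega')$ is clean as well.

Now view it as a sheet over $\sigma_1$. By Lemma~\ref{lem:cone}, the
sheet over $S_1$ through $(u_1,\omega')$ is clean. The sheet over
$\ell_1$ through $(u_1,\omega')$ is therefore clean, and has degree
one. This says that $G_{y_1}$ fixes $\omega'$. Lemma~\ref{lem:key} and
Theorem~\ref{thm:structure} are proved. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

If $H_x$ is reducible, then Theorem~\ref{thm:structure} gives
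$3(p+1)\leq n$. In case of equality, each of the manifolds $F$ has
dimension $p+1$. The corresponding component of $\mathcal C_x$ has
dimension $p$ and lies in the image of $\P(T_yF)\simeq\P^p$. It is
therefore a linear subspace. \qed

\subsection{Proof of Theorem~\ref{thm:join}}

\subsubsection*{Setup}

We apply Sections~\ref{sec:review} and \ref{sec:chains} to $H\cup H'$,
and argue by contradiction. By Terracini's lemma, the join in question
has dimension $\dim(P_{u_1}+P_{u_2})-1$, where $u_1$ and $u_2$ are
general points of the two components of $U_x$. If the theorem fails,
there is thus a component $\Lambda_1$ of $\Lambda$ whose general point
$(u_1',u_1,u_2,u_2')$ satisfies
\begin{equation}\label{eq:bad}
  \jmath(u_1)\neq\jmath(u_2)
  \qquad\text{and}\qquad
  P_{u_1}\cap P_{u_2}\neq0 .
\end{equation}
Let $\Lambda_2$ be the component of $\Lambda$ that is obtained from
$\Lambda_1$ by reversing the chains.

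Let $f_1$ and $f_2$ be the two curves of a general chain in
$\Lambda_1$. A non-zero vector of $P_{u_1}\cap P_{u_2}$ is the value
at $u_i$ of a section of $f_i^*T_X$ that vanishes at $u_i'$, for
$i=1,2$. These two sections form a first order deformation of the
chain that fixes $x_1$ and $x_2$ and moves the node. By generic
smoothness, the general non-empty fibers of $\ev|_{\Lambda_1}$ have
dimension $\delta\geq1$. By symmetry, the same holds for $\Lambda_2$.

Forgetting the markings of our general chain, we obtain a stable map
$f:C=C_1\cup C_2\to X$. It has no automorphisms, because $u_1\neq
u_2$. Let $C^{[2]}\subset\Mbar_{0,2}(X)$ be the set of all ways to put
two markings on it. The position of the first marking defines a proper
surjection $C^{[2]}\to C$ with connected fibers. In particular,
$C^{[2]}$ is connected. It consists of unobstructed maps, so it lies
in the normal locus of $\Mbar_{0,2}(X)$, and hence in a single
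irreducible component. Since $C^{[2]}$ meets both $\Lambda_1$ and
$\Lambda_2$, that component contains both of them. Let $M$ be its
normalization. We regard $C^{[2]}$, $\Lambda_1$ and $\Lambda_2$ as
subsets of $M$, and let
$$
M\xrightarrow{\ \mu\ }\Sigma\longrightarrow X\times X
$$
be the Stein factorization of $\ev$. The variety $\Sigma$ is normal
and projective.

\subsubsection*{The chains in a general fiber}

\begin{lem}\label{lem:unique}
  We have $\Lambda_1=\Lambda_2$. This divisor dominates $\Sigma$, and
  its intersection with a general fiber of $\mu$ is irreducible.
\end{lem}

\begin{proof}
  Suppose first that $\Lambda_i$ does not dominate $\Sigma$. Choose an
  effective Cartier divisor $N$ on $\Sigma$ that contains
  $\mu(\Lambda_i)$. In a neighborhood of $\Lambda_i$ we can write
  $\mu^*N=k\Lambda_i+E$, where $k>0$ and $E$ is an effective divisor
  that does not contain $\Lambda_i$. Since $\delta\geq1$, a general
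  point of $\Lambda_i$ lies on a complete irreducible curve
  $T\subset\Lambda_i$ that is contracted by $\ev$, hence by $\mu$.
  This curve is not contained in $E$. Lemma~\ref{lem:boundary} gives
  $$
  0=\mu^*N\cdot T\geq k\,\Lambda_i\cdot T>0,
  $$
  which is absurd. So both $\Lambda_1$ and $\Lambda_2$ dominate
  $\Sigma$.

  A general fiber $M_s$ of $\mu$ is therefore a normal projective
  variety of dimension $\delta+1\geq2$. By Lemma~\ref{lem:boundary}
  and generic smoothness, $(\Lambda_1\cup\Lambda_2)\cap M_s$ is a
  smooth closed divisor in the smooth locus of $M_s$. Its irreducible
  components are pairwise disjoint. As $s$ is general, each of them
  contains a chain whose node differs from $x_1$ and $x_2$.

  Let $S\subset M_s$ be a general complete intersection surface, with
  $S=M_s$ if $\delta=1$. It is normal and irreducible. Each component
  of the divisor cuts out a curve $T$ in the smooth locus of $S$, and
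  $T^2=\Lambda\cdot T>0$ by Lemma~\ref{lem:boundary}. By the Hodge
  index theorem, two curves of positive self-intersection cannot be
  disjoint. So the divisor has only one component. Since distinct
  components of $\Lambda$ are disjoint, this also shows that
  $\Lambda_1=\Lambda_2$.
\end{proof}

\subsubsection*{End of proof}

Consider the morphism
$$
\Lambda_1\to Y,\qquad (u_1',u_1,u_2,u_2')\mapsto\jmath(u_1') .
$$
It lifts the first evaluation map $\ev_1:\Lambda_1\to X$. The general
fibers of $\Lambda_1\to\Sigma$ are irreducible by
Lemma~\ref{lem:unique}, and $\phi$ is finite, so the morphism is
constant on these fibers. It therefore factors through a rational map
$\Sigma\dashrightarrow Y$ over $X$. This rational map is a morphism,
because $\Sigma$ is normal and $\phi$ is finite. Composing with $\mu$,
we obtain a morphism
$$
\lambda:M\to Y \qquad\text{with}\qquad \phi\circ\lambda=\ev_1,
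$$
which is given by $\jmath(u_1')$ on $\Lambda_1=\Lambda_2$.

The fibers of $C^{[2]}\to C$ are connected, and $\ev_1$ is constant on
them. So is $\lambda$, again because $\phi$ is finite. Thus $\lambda$
descends to a continuous map $\lambda_C:C\to Y$.

Put the first marking at a general point of $C_i$, and the second one
at a general point of the other component. The result is a point of
$\Lambda_i$. It follows that $\lambda_C$ agrees with $\jmath$ on
$C_i$, for both $i=1$ and $i=2$. At the node of $C$, this gives
$\jmath(u_1)=\jmath(u_2)$, which contradicts \eqref{eq:bad}.

The join therefore has dimension $p+p'+1$. Since it lies in
$\P^{n-1}$, distinct components $A$ and $A'$ can exist only if
$p+p'\leq n-2$. This finishes the proof of Theorem~\ref{thm:join}.
\qed

\section{Applications and examples}

\subsection{Fano manifolds of large pseudoindex}\label{sec:pseudoindex}

The \emph{pseudoindex} $i_X$ of a Fano manifold is the least
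anticanonical degree of a rational curve on it. It is at least the
index. Hwang and Mok conjectured that on a Fano manifold of Picard
number one other than $\P^n$, the components of $\mathcal C_x$ are
non-linear whenever $p>0$ \cite[\S1]{HM04a}. The manifolds of
\cite{IM05} show that this is false for $i_X=n/3+1$. It is true above
that value.

\begin{cor}\label{cor:pseudoindex}
  Let $X$ be a Fano manifold of Picard number one with $i_X>n/3+1$,
  and let $H$ be any minimal component. Then $H_x$ is irreducible for
  general $x$. If $X\not\simeq\P^n$, then $\mathcal C_x$ is not a
  linear space.
\end{cor}

\begin{proof}
  If $p+2<2i_X$, then the curves of $H$ cannot degenerate to reducible
  or non-reduced cycles, so $H$ is proper. Since $p+1\geq i_X-1>n/3$,
  Theorem~\ref{thm:main} applies. If $p+2\geq2i_X$, then $2p>4n/3$,
  and Theorem~\ref{thm:join} applies.

  Assume that the irreducible variety $\mathcal C_x$ is linear. By
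  \cite[Thm.~3.1]{Ara06}, a dense open subset of $X$ is a
  $\P^{p+1}$-bundle. Every effective divisor on $X$ is ample, so the
  base of this bundle is a point.
\end{proof}

Hwang and Mok proved that $\Aut_0(X)\to\Aut_0(H)$ is an isomorphism
for a Fano manifold of Picard number one, provided that $H_x$ is
irreducible and $p\geq2$ \cite{HM04b}. Their irreducibility hypothesis
is automatic in the setting of Corollary~\ref{cor:pseudoindex}.

\subsection{Linear spans}

Theorem~\ref{thm:structure} also gives a criterion that needs no lower
bound on $p$.

\begin{cor}
  Assume that $X$ has Picard number one, and let $H$ be a minimal
  component that is proper. If $x$ is general and some irreducible
  component of $\mathcal C_x$ spans a linear space of dimension at
  least $n-2p-2$, then $H_x$ is irreducible. This holds in particular
  if one component is linearly non-degenerate.
\end{cor}

\begin{proof}
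  If $H_x$ is reducible, each component of $\mathcal C_x$ lies in the
  image of some $\P(T_yF)$, which has dimension at most $n-2p-3$.
\end{proof}

\subsection{Reducible examples}\label{sec:examples}

We begin with the role of the Picard number.

\begin{example}
  On $\P^a\times\P^b$, the lines in the two factors form distinct
  minimal components with $p+p'=n-2$. So the last assertion of
  Theorem~\ref{thm:join} is sharp.

  Next, let $E$ be an elliptic curve. Let $X$ be the quotient of
  $\P^a\times\P^a\times E$ by the involution that exchanges the first
  two factors and translates the third by a point of order two. The
  images of the lines form a single proper minimal component, and
  $H_x$ consists of two copies of $\P^{a-1}$. For $a\geq2$ we have
  $3(p+1)=3a>2a+1=n$. So the assumption on the Picard number cannot be
  dropped from Theorem~\ref{thm:main}.
\end{example}

\begin{example}[Iliev--Manivel]\label{ex:IM}
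  For $a=1,2,4,8$, let $\mathcal Y_a$ be the variety of reductions of
  the Severi variety of dimension $2a$. By \cite{IM05}, it is a Fano
  manifold of Picard number one, dimension $3a$ and index $a+1$. It is
  covered by linear spaces $\P^a$ that are parametrized by the Severi
  variety, and exactly three of these pass through a general point.
  The lines in these spaces form a proper minimal component with
  $p=a-1$. Thus $3(p+1)=n$, and $H_x$ has three components.
\end{example}

No bound that is independent of $n$ can force irreducibility. The next
example is elementary and may be known to experts.

\begin{example}\label{ex:quadrics}
  Fix $a\geq1$ and $s\geq2$, and take $s$ general quadratic forms on
  $\C^N$, where $N=(s+1)(a+1)$. Let $X$ be the variety of
  $a$-dimensional subspaces that are isotropic for all of them. By
  \cite[\S\S2--3]{DM98}, it is a Fano manifold of Picard number one,
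  of dimension $a+s\binom{a+1}{2}$, and the variety of isotropic
  subspaces of dimension $a+1$ is smooth and connected.

  The lines on $X$ correspond to flags $V_{a-1}\subset V_{a+1}$ with
  $V_{a+1}$ isotropic. They form one proper component $H$. Let
  $x=[V_a]$ be general. The common orthogonal space of $V_a$, taken
  modulo $V_a$, has dimension $N-(s+1)a=s+1$, and the forms induce $s$
  general quadrics on it. So $V_a$ lies in exactly $2^s$ isotropic
  spaces $V_{a+1}$. It follows that $H_x$ consists of $2^s$ copies of
  $\P^{a-1}$. For $s=2$, we have $n=(p+1)(p+3)$.
\end{example}

Finally, we show that properness cannot be dropped from
Theorem~\ref{thm:main}, even for covering families of minimal degree.
We use moduli spaces of vector bundles on a curve. In genus at least
four, Sun proved that the curves of minimal degree through a general
point of such a space are the Hecke curves \cite{Sun05}. In genus two,
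his degree formula leads to a different answer.

\begin{prop}\label{prop:genus2}
  Let $C$ be a curve of genus two and let $r\geq3$. Let $X$ be the
  moduli space of stable bundles on $C$ of rank $r$ with a fixed
  determinant of degree $r-1$. Then the rational curves of minimal
  degree through a general point $x$ belong to a single minimal
  component $H$, and $U_x$ consists of $r^2$ copies of $\P^{2r-4}$.
\end{prop}

Here $X$ is a Fano manifold of Picard number one and dimension $r^2-1$
\cite{Ram73}. For $r=3$, we obtain $n=8$ and $p=2$, so that
$3(p+1)>n$, while $H_x$ has nine components.

\begin{proof}
  Let $E$ be a bundle of rank $r$ and degree $r-1$. For a subbundle
  $E'$ of rank $k$, with $0<k<r$, set $e(E'):=k(r-1)-r\deg E'$. We use
  two facts about a general bundle $x=[E]\in X$. First, by
  \cite{Lan83},
  \begin{equation}\label{eq:lange}
    e(E')\geq k(r-k)
  \end{equation}
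  for all such subbundles, and this is an open condition on $E$.
  Second, $E$ has exactly $r^2$ line subbundles of degree zero
  \cite{Oxb00, Hol04}.

  A non-constant morphism $f:\P^1\to X$ with $f(0)=x$ is given by a
  bundle $\mathcal E$ on $C\times\P^1$. Let $0=\mathcal
  E_0\subset\dots\subset\mathcal E_h=\mathcal E$ be its relative
  Harder--Narasimhan filtration over $C$. Write $\mathcal E_i/\mathcal
  E_{i-1}=\mathcal G_i\otimes\O_{\P^1}(\alpha_i)$, where
  $\alpha_1>\dots>\alpha_h$, and where $\mathcal G_i$ is torsion free
  and trivial on a general curve $\{c\}\times\P^1$. By
  \cite[sect.~2]{Sun05}, for general $t\in\P^1$,
  $$
  \deg f^*T_X=2r\sum_{i=1}^h c_2(\mathcal G_i)
  +2\sum_{i=1}^{h-1}(\alpha_i-\alpha_{i+1})\,
  e\bigl(\mathcal E_i|_{C\times\{t\}}\bigr).
  $$
  Moreover $c_2(\mathcal G_i)\geq0$, with equality only if $\mathcal
  G_i$ is the pull-back of a vector bundle on $C$.

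  By \eqref{eq:lange}, we find $\deg f^*T_X\geq2(r-1)$. If equality
  holds, then $h=2$, $\alpha_1-\alpha_2=1$, both $\mathcal G_i$ are
  pull-backs, and $e(\mathcal E_1|_{C\times\{t\}})=r-1$. Reducing the
  last equation modulo $r$ shows that $\mathcal E_1$ has rank one, and
  then that it has degree zero on $C$. Up to a twist, $\mathcal E$ is
  thus an extension
  $$
  0\to N\boxtimes\O(1)\to\mathcal E\to Q\boxtimes\O\to0,
  $$
  where $N\subset E$ is a line subbundle of degree zero and $Q=E/N$.
  In other words, $f$ comes from a line in $\P(\Ext^1(Q,N))$ through
  the class of $E$. The subbundle $N$ is determined by $f$.

  Conversely, let $N\subset E$ be any line subbundle of degree zero.
  The quotient $Q$ has slope one, and we claim that it is stable.
  Otherwise it has a subbundle of rank $k$ and degree at least $k$,
  with $0<k<r-1$. Its preimage $E'\subset E$ satisfies $e(E')\leq
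  r-k-1<(k+1)(r-k-1)$, which contradicts \eqref{eq:lange}.

  It follows that every non-split extension of $Q$ by $N$ is stable.
  Indeed, a destabilizing subbundle of rank $k<r$ has degree at least
  $k$. If it contains $N$, it gives a subbundle of $Q$ of slope
  greater than one. If not, it injects into $Q$. It then maps
  isomorphically onto $Q$ and splits the extension.

  Since $\Hom(Q,N)=0$, Riemann--Roch gives $\dim\Ext^1(Q,N)=2r-2$. We
  obtain a morphism $\P^{2r-3}\to X$. The lines through the class of
  $E$ map to curves of degree $2(r-1)$. They are mapped birationally,
  because this degree is minimal. Distinct lines give distinct pointed
  curves, because $N$ and $Q$ are simple. So each of the $r^2$
  subbundles $N$ contributes one copy of $\P^{2r-4}$ to the space of
  pointed curves of minimal degree through $x$.

  Finally, $Q$ determines $N$, and the stable bundles of rank and
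  degree $r-1$ form an irreducible family. All these curves therefore
  belong to one component $H$.
\end{proof}

In Example~\ref{ex:quadrics} and Proposition~\ref{prop:genus2}, the
number $p$ grows at most like a multiple of $\sqrt n$. The only cases
of equality in Theorem~\ref{thm:main} that we know with $p>0$ are
those of Example~\ref{ex:IM}. This suggests two further problems.

\begin{question}
  In the setting of Theorem~\ref{thm:main}, assume that $H_x$ is
  reducible and that $p>0$. If $3(p+1)=n$, is $X$ one of $\mathcal
  Y_2$, $\mathcal Y_4$ and $\mathcal Y_8$? In general, is $p$ bounded
  by a constant multiple of $\sqrt n$?
\end{question}

\end{document}
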